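\documentclass[reqno]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sm}{\smallsetminus}
\newcommand{\F}{\mathbf F}

\begin{document}

\title{Derangements in non-Frobenius groups by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garzoni proved that, in a transitive permutation group of sufficiently large degree $n$ which is not a primitive Frobenius group, the proportion of derangements is at least $(n^{1/2}+1)/(2n)$. We give a short counting proof, which needs neither the Classification of Finite Simple Groups nor representation theory, and which works for every $n\ge 3$.
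\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a transitive group of permutations of a finite set $\Omega$, with $|\Omega|=n\ge 2$. A \textit{derangement} is an element of $G$ that moves every point, and we write $\delta(G)$ for the proportion of such elements. Through the Chebotarev density theorem, lower bounds for $\delta(G)$ give upper bounds for the images of morphisms of varieties over finite fields; see \cite{GW,Gar}, and the survey \cite{Har} for other applications.

Cameron--Cohen \cite{CC} proved by a short counting argument that $\delta(G)\ge 1/n$. Recall that $G$ is \textit{Frobenius} if its point stabilizers are nontrivial and its two-point stabilizers are trivial. Such a group has order $n(n-1)/a$ for some integer $a$ and contains exactly $n-1$ derangements, so $\delta(G)=a/n$. Guralnick--Wan \cite{GW} showed that, apart from small degrees, only Frobenius groups satisfy $\delta(G)\le 2/n$. Their proof depends on the Classification of Finite Simple Groups; see the account in \cite[Section 2.6]{Har}.

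Put
\[
g(n):=\frac{n^{1/2}+1}{2n}.
\]
Again using the Classification, Garzoni \cite[Theorem 1.1]{Gar} proved the following much stronger statement for all sufficiently large $n$. Our aim is to give an elementary proof, which also removes the restriction on the degree.

\begin{theorem}
\label{t:main}
Every transitive permutation group $G$ of finite degree $n\ge 3$ satisfies at least one of the following:
\begin{enumerate}
\item $G$ is a primitive Frobenius group.
\item $\delta(G)\ge g(n)$.
\end{enumerate}
\end{theorem}

As observed in \cite{Gar}, the bound is attained whenever $n$ is the square of a prime power (see Remark~\ref{r:sharp}). For primitive affine groups, Theorem~\ref{t:main} is a conjecture of Guralnick--Tiep in the amended form given in \cite{Gar}, which therefore holds in every degree $n\ge3$. Since $g(n)>2/n$ for $n\ge 10$, we also obtain the Guralnick--Wan bound without the Classification.

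\begin{corollary}
\label{c:GW}
If $G$ is transitive of degree $n\ge 10$ and $\delta(G)\le 2/n$, then $G$ is a Frobenius group of order $n(n-1)$ or $n(n-1)/2$.
\end{corollary}

The paper \cite{Gar} also contains results on the subgroup generated by the derangements, on Frobenius groups, and on eigenvalues in linear groups. We do not reprove those, and we use no result of \cite{Gar}.

\subsection{About the proof}
The only earlier proof known to us is that of \cite{Gar}. It treats non-affine primitive groups by means of the solution of the Boston--Shalev conjecture, due to {\L}uczak--Pyber and Fulman--Guralnick. It treats affine groups through the generalized Fitting subgroup of a primitive linear group, with separate analyses of $\Gamma\mathrm L_1$, $\Gamma\mathrm L_2$, extraspecial groups and quasisimple groups. Here all primitive groups are handled together, and the only tool is the orbit-counting lemma.

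Give weight $j-1$ to an element with $j\ge1$ fixed points, so that the total weight is the number of derangements. Let $K$ be a two-point stabilizer of largest order, and suppose that $\delta(G)$ is small. Then typical elements of $K$ and of its conjugates are heavy (Lemma~\ref{l:basic}). On the other hand, a nontrivial coset of $K$ in a point stabilizer has many disjoint conjugates, so it is light (Proposition~\ref{p:coset}). If $K$ meets a suitable conjugate in a subgroup of index $2$, these two facts give exactly the bound $g(n)$. Otherwise, we combine them with a count of products of two elements having a common fixed point (Proposition~\ref{p:product}).

The proof for $n\ge 67^2$, and hence the proof of Garzoni's theorem, is contained in Sections~\ref{s:reduction}--\ref{s:counting}. Section~\ref{s:small} is needed only for the remaining degrees.

\subsection*{Notation}
Groups act on the right. Throughout, $G$ is transitive of degree $n\ge2$ and rank $r$, and $\delta=\delta(G)$. We write $\pi(x)$ for the number of fixed points of $x\in G$, and set
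\[
w(x):=\max\{\pi(x)-1,0\},\qquad w(X):=\sum_{x\in X}w(x)\quad (X\subseteq G).
\]
Given distinct points $\alpha,\beta\in\Omega$, we put
\[
H:=G_\alpha,\qquad K:=G_{\alpha\beta},\qquad d:=|H:K|,\qquad \eta:=\frac1{|K|}\sum_{k\in K}\frac1{\pi(k)}.
\]

\section{Reduction to primitive groups}
\label{s:reduction}

Part (i) of the next lemma is standard, and part (ii) extends \cite[Lemma 3.1]{Gar} from affine groups to all transitive groups.

\begin{lemma}
\label{l:basic}
For any distinct $\alpha,\beta\in\Omega$, the following hold.
\begin{itemize}
\item[(i)] $w(G)=\delta|G|$ and $w(H)=(r-1)|H|$.
\item[(ii)] $\sum_{h\in H}(1-1/\pi(h))=\delta|H|$.
\item[(iii)] $\eta\le\delta$, with equality if $r=2$.
\end{itemize}
\end{lemma}

\begin{proof}
By the orbit-counting lemma, $\pi-1$ has average $0$ on $G$ and average $r-1$ on $H$. It equals $-1$ on derangements and agrees with $w$ elsewhere, whence (i).

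Share the weight of each element $x$ with $\pi(x)\ge 1$ equally among its fixed points. Each receives $1-1/\pi(x)$, so $w(G)=n\sum_{h\in H}(1-1/\pi(h))$, which is (ii).

Now share the weight of each $x$ with $\pi(x)\ge2$ equally among the ordered pairs of distinct points that it fixes. Each receives $1/\pi(x)$. So each of the $|G:K|$ pairs in the orbit of $(\alpha,\beta)$ receives $\eta|K|$ in total, and $\eta|G|\le w(G)$. Equality holds if there are no other pairs.
\end{proof}

Removing from (ii) the terms with $h\in K$, we get
\begin{equation}
\label{eq:outside}
0\le \frac1{|H|}\sum_{z\in H\sm K}\Big(1-\frac1{\pi(z)}\Big)=\delta-\frac{1-\eta}{d}.
\end{equation}
By (iii), it follows that
\begin{equation}
\label{eq:subdegree}
\delta\ge\frac1{d+1}\ge\frac1n.
\end{equation}
This contains the bound of \cite{CC}, and is a variant of a theorem of Barbieri--Spiga \cite{BS}, whose main term is $1/(2d)$. We now play the size of a block against the number of blocks, as is done in \cite{BCGR} for the subgroup generated by the derangements.

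\begin{lemma}
\label{l:imprimitive}
If $G$ is imprimitive, then $\delta\ge n^{-1/2}>g(n)$.
\end{lemma}

\begin{proof}
Take a system of blocks of size $b$, with $1<b<n$. Choosing $\alpha$ and $\beta$ in the same block, we have $d\le b-1$, so $\delta\ge1/b$ by \eqref{eq:subdegree}. An element moving every block is a derangement, so \eqref{eq:subdegree} for the group induced on the blocks gives $\delta\ge b/n$. Hence $\delta^2\ge1/n$.
\end{proof}

If $G$ is regular and $n\ge3$, then $\delta=1-1/n>g(n)$. So from now on we assume that \emph{$G$ is primitive, and neither regular nor Frobenius}.

\section{Preliminaries for primitive groups}
\label{s:lines}

For the rest of the paper, \emph{choose $\alpha\ne\beta$ so that $|K|$ is as large as possible}. By our assumption, $K\ne1$. We use the classical device of viewing the fixed sets of two-point stabilizers as lines.

Let $L$ be the set of fixed points of $K$ and let $\ell:=|L|$, so $2\le\ell<n$. Call the sets $L^y$, $y\in G$, \textit{lines}. The stabilizer of two distinct points of $L^y$ contains $K^y$, and so equals $K^y$ by maximality. Consequently, an element fixing two points of a line fixes all its points, and two distinct lines have at most one common point.

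Let $L=L_1,\ldots,L_m$ be the lines through $\alpha$, and let $K=K_1,\ldots,K_m$ be their pointwise stabilizers. These are distinct conjugates of $K$, all contained in $H$. By transitivity, every point lies on $m$ lines.

\begin{lemma}
\label{l:lines}
We have $m\ge2$, $d\le m(\ell-1)$, $(1-\eta)/d\ge 1/(m\ell)$ and $\ell(\ell+1)\le 2n$.
\end{lemma}

\begin{proof}
If $m=1$, the lines form a system of imprimitivity. So $m\ge 2$. The orbit $\beta^H$ lies in $(L_1\cup\dots\cup L_m)\sm\{\alpha\}$, which gives the second inequality. The third follows since $\eta\le1/\ell$. Finally, there are $nm/\ell$ lines, and $1+\ell(m-1)$ of them meet $L$. Therefore
\[
n\ge \ell^2-\frac{\ell(\ell-1)}m\ge\frac{\ell(\ell+1)}2.\qedhere
\]
\end{proof}

\section{Proof in large degree modulo two counting results}
\label{s:proof}

The following two inequalities will be proved in Section~\ref{s:counting}. Set $\rho:=w(H\sm K)/|H|$.

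\begin{proposition}
\label{p:coset}
For every $z\in H\sm K$ we have $w(Kz)\le(n\delta-r+1)|K|$.
\end{proposition}

\begin{proposition}
\label{p:product}
We have
\[
\rho+\eta\,\frac{w(K)}{|H|}\le n\delta^2+(n\delta-r+1)\Big(\delta-\frac{1-\eta}d\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main} for $n\ge67^2$, assuming Propositions~\ref{p:coset} and~\ref{p:product}]
Put $t:=n^{1/2}$. We have to show that $2n\delta\ge t+1$.

\smallskip
\textbf{Case 1:} $|K_i:K_i\cap K|=2$ for some $i$. The set $X:=K_i\sm K$ has size $|K|/2$, and is contained in a single coset $Kz$ with $z\in H\sm K$. Let $f$ be the average of $\pi$ on $X$. Since $r\ge2$, Proposition~\ref{p:coset} gives $(f-1)/2\le n\delta-1$, that is,
\[
2n\delta\ge f+1.
\]
On the other hand, $\eta$ is the average of $1/\pi$ on $K_i$, because $K_i$ is conjugate to $K$. The average of $1/\pi$ is at least $1/f$ on $X$, by convexity, and at least $1/n$ on the other half of $K_i$. By Lemma~\ref{l:basic}(iii),
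\[
2n\delta\ge\frac nf+1.
\]
One of $f$ and $n/f$ is at least $t$, so this case is settled for every $n$.

\smallskip
\textbf{Case 2:} $|K_i:K_i\cap K|\ge3$ for all $i\ge2$. The number $w(H\sm K)$ counts the pairs $(x,\gamma)$ such that $x\in H\sm K$ fixes $\gamma\ne\alpha$. Each of the $(m-1)(\ell-1)$ points of $(L_2\cup\dots\cup L_m)\sm\{\alpha\}$ occurs in at least $2|K|/3$ pairs. By Lemma~\ref{l:lines},
\begin{equation}
\label{eq:rho}
\rho\ge\frac{2(m-1)(\ell-1)}{3d}\ge\frac23\Big(1-\frac1m\Big).
\end{equation}

Suppose that $\delta<g(n)=(t+1)/(2t^2)$. The two factors of the last term in Proposition~\ref{p:product} are nonnegative, by Proposition~\ref{p:coset} (note that $H\ne K$) and by \eqref{eq:outside}. We may therefore replace $\delta$ by $g(n)$, and $(1-\eta)/d$ by $1/(m\ell)$, to get
\begin{equation}
\label{eq:master}
\frac23\Big(1-\frac1m\Big)<\frac{(t+1)^2}{4t^2}+\Big(\frac{t+3}2-r\Big)\Big(\frac{t+1}{2t^2}-\frac1{m\ell}\Big),
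\end{equation}
where both factors of the last term are positive. As $r\ge2$, the right-hand side is at most
\[
\frac12+\frac1{2t}-\frac{t-1}{2m\ell}.
\]
By Lemma~\ref{l:lines} we have $\ell<\sqrt2\,t$ and $m\ge2$, so
\[
\frac16-\frac1{2t}<\frac1m\Big(\frac23-\frac{t-1}{2\sqrt2\,t}\Big)\le\frac13-\frac{t-1}{4\sqrt2\,t}.
\]
This says that $3(t-1)<2\sqrt2\,(t+3)$, that is, $t<33+24\sqrt2<67$, a contradiction.
\end{proof}

\begin{remark}
\label{r:sharp}
The extremal example of \cite{Gar}, which also appears in \cite{BCGR}, falls under Case 1. Let $n=q^2$ with $q$ a prime power, and let $G$ consist of the maps $v\mapsto av+b$ and $v\mapsto av^q+b$ of $\F_n$, with $a\ne0$. Then $r=2$, and $K$ is generated by an involution with $q$ fixed points. By Lemma~\ref{l:basic}(iii), $\delta=(1/n+1/q)/2=g(n)$.
\end{remark}

\section{Cosets and products}
\label{s:counting}

\begin{proof}[Proof of Proposition~\ref{p:coset}]
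For $\gamma\ne\beta$, let $T_\gamma:=\{x\in G\mid\beta^x=\gamma\}$. These sets partition $G\sm G_\beta$, and conjugation by $y\in G_\beta$ takes $T_\gamma$ to $T_{\gamma^y}$, preserving weights. By the maximality of $|K|$, every orbit of $G_\beta$ on $\Omega\sm\{\beta\}$ has length at least $d$. So for every $\gamma\ne\beta$, Lemma~\ref{l:basic}(i) gives
\[
d\cdot w(T_\gamma)\le w(G)-w(G_\beta)=(n\delta-r+1)|H|.
\]
It remains to note that $Kz\subseteq T_{\beta^z}$ and $|H|=d|K|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:product}]
We estimate from both sides the sum
\[
S:=\sum_{k\in G_{\alpha\beta}}\ \sum_{x\in G_\alpha}\frac{w(x)}{\pi(kx)}=\sum_{z\in H}\frac{w(Kz)}{\pi(z)}.
\]
The double sum keeps its value if $(\alpha,\beta)$ is replaced by any of the $|G:K|$ pairs $(\alpha',\beta')$ in its $G$-orbit. Add up all these double sums. If a given $(k,x)\in G\times G$ occurs in the one for $(\alpha',\beta')$, then $\alpha'$ is fixed by both $k$ and $kx$, and $\beta'$ is another fixed point of $k$. So $(k,x)$ occurs at most $\pi(kx)w(k)$ times, and
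\[
|G:K|\cdot S\le\sum_{k,x\in G}w(k)w(x)=\delta^2|G|^2.
\]
In other words, $S\le n\delta^2|H||K|$.

For the lower bound we use the second expression for $S$. The terms with $z\in K$ add up to $\eta|K|w(K)$. By Proposition~\ref{p:coset} and \eqref{eq:outside}, the others add up to
\begin{multline*}
\sum_{z\in H\sm K}w(Kz)-\sum_{z\in H\sm K}w(Kz)\Big(1-\frac1{\pi(z)}\Big)\\
\ge \rho|H||K|-(n\delta-r+1)\Big(\delta-\frac{1-\eta}d\Big)|H||K|.
\end{multline*}
Compare the two bounds and divide by $|H||K|$.
\end{proof}

\section{Small degrees}
\label{s:small}

The hypothesis $n\ge67^2$ was used only in the last line of Case 2. To remove it, assume that we are in Case 2 and that $\delta<g(n)$, with $n=t^2$ arbitrary. Then \eqref{eq:rho} and \eqref{eq:master} hold, and we derive a contradiction.

\subsection{Rank at least three}
The factor $(t+3)/2-r$ in \eqref{eq:master} is positive, so $t>3$ and $n\ge10$. Using $r\ge3$ in \eqref{eq:master}, we get
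\[
\frac23\Big(1-\frac1m\Big)<\frac12-\frac1{2t^2}-\frac{t-3}{2m\ell}.
\]
In particular $m\le3$. If $m=3$, the inequality reads $(t-3)/(6\ell)<(t^2-9)/(18t^2)$. Hence $\ell>3t^2/(t+3)>3t/2$, contrary to Lemma~\ref{l:lines}.

If $m=2$, then $K_1\cup K_2$ consists of at least $5|K|/3$ elements of $H$, each with at least $\ell$ fixed points. By Lemmas~\ref{l:basic}(ii) and~\ref{l:lines},
\[
\delta\ge\frac5{3d}\Big(1-\frac1\ell\Big)\ge\frac5{6\ell},
\]
and therefore $5t^2<3\ell(t+1)$. Since $\ell(\ell+1)\le2t^2$, this implies $5\ell<6t+1$. Substituting back, we find $25t^2<3(6t+1)(t+1)$, that is, $7t(t-3)<3$. This is false for $t\ge\sqrt{10}$.

\subsection{Rank two}
Here $d=n-1$, $\eta=\delta$ and $w(H)=|H|$, so Proposition~\ref{p:product} becomes
\[
\rho+\delta(1-\rho)\le n\delta^2+\frac{(n\delta-1)^2}{n-1}.
\]
If $m\ge4$, then $\rho\ge1/2$ by \eqref{eq:rho}, so the left-hand side is at least $(1+\delta)/2$. Since $1\le n\delta<(t+1)/2$, we reach the contradiction
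\[
\frac12\le\delta\Big(n\delta-\frac12\Big)+\frac{(n\delta-1)^2}{n-1}<\frac{t+1}{4t}+\frac{t-1}{4(t+1)}<\frac12.
\]

Thus $m\le3$. Any two points lie on a line, so $n=1+m(\ell-1)$. If $x\in G$ moves a point $\gamma$, then each line through $\gamma$ contains at most one fixed point of $x$. Hence $\pi(x)\le m$ for all $x\ne1$, and in particular $\ell\le m$. Moreover $|K|\ge3$, which forces $n\ge5$. The only possibility left is $\ell=m=3$ and $n=7$. But then
\[
\delta=\eta=\frac1{|K|}\Big(\frac17+\frac{|K|-1}3\Big)\ge\frac{17}{63}>g(7),
\]
the final contradiction. This completes the proof of Theorem~\ref{t:main}, and with it that of Corollary~\ref{c:GW}. \qed

\end{document}
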